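\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\newcommand{\p}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\large\bf FALSE POSITIVE CONTROL FOR THE LOCAL LIKELIHOOD RATIO
STATISTIC: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Li and Siegmund found the asymptotic false positive probability of a
local likelihood ratio statistic for segmenting a Gaussian sequence. We give a
short proof of their theorem. The probability is exactly the Bonferroni bound
times an average of conditional probabilities, and the limit of that average
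follows from an elementary inequality for step functions, Spitzer's formula and
bounded convergence.
\end{abstract}

\section{Introduction}

Copy number measurements along a chromosome, like many other ordered data, are
often modeled as independent normal variables $X_1,\dots,X_m$ having unit
variance and a piecewise constant mean. To segment the data is to find the
places where the mean changes. Two well known procedures for doing so are those
of \cite{Ol04} and \cite{Fr14}.

The procedure of \cite{FLS20} tests each position $j$ against every surrounding
interval $(i,k]$. With $S_0=0$ and $S_j=X_1+\dots+X_j$, it uses the statistics
\begin{equation}\label{LR}
Z_{i,j,k}=\frac{v(S_j-S_i)-u(S_k-S_j)}{[uv(u+v)]^{1/2}},
\qquad u=j-i,\quad v=k-j,
\end{equation}
and reports a change when some $|Z_{i,j,k}|$ reaches a threshold $b$. The
threshold is set by means of their Theorem 2.1, which gives the asymptotic
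probability of such a report when the mean is constant. (Our references to
their paper follow the arXiv version.)

Related maxima over two indices were studied by \cite{Si88} and \cite{SV95},
and by \cite{Ka07}, whose work belongs to the theory begun by \cite{Pi69}. A
general method based on a change of measure is developed in \cite{Ya13}.
\cite{FLS20} chose a more direct route. Following \cite{ZL11}, they sum over
the location of the maximum, and they show that the field near that location
behaves like six independent random walks. Their argument requires several
truncations, a conditional limit theorem of \cite{DF88}, Taylor expansions for
the different perturbations of $(i,j,k)$, and a separate estimate for the
absolute value. \cite{FS20} adapt it to changes in slope and refer back to it
for the details. We know of no other proof of the theorem.

Here we prove the same theorem under the same hypotheses. We keep the sum over
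the location of the maximum, but regard the statistics and their negatives as
inner products of the data with step functions of equal norm. Conditioning on
an exceedance then amounts to adding a multiple of one step function to
independent noise, and everything else is determined by the differences between
these functions. The only result we quote, beyond elementary probability, is
Spitzer's formula.

Section 2 states the theorem and derives an exact expression for the
probability. Section 3 compares the two proofs. The Appendix contains the
passage to the limit.

\medskip\noindent
{\bf Remarks.}
(i) Our representation of a normal vector conditioned to lie in a half-space is
standard in rare event simulation; see \cite{ABL12} and \cite{OMC19}. The union
bound \eqref{far} is of the kind familiar from minimum distance decoding in
Gaussian noise.

\smallskip\noindent
(ii) Bounds for tail probabilities that count discrete local maxima appear in
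\cite{TWG07}. The two-sided random walk attached to a change-point goes back to
\cite{Hi70}.

\section{Approximate $p$-values}

The notation $A\sim B$ stands for $A/B\to1$, and $A\asymp B$ says that $A/B$
stays between two positive constants. Let $\Phi$ be the standard normal
distribution function. For $z>0$, the function $\nu$ of \cite{Si85} is defined
by
\begin{equation}\label{nu}
\nu(z)=\frac{2H(z)}{z^2},\qquad
H(z)=\exp\Big\{-2\sum_{p\geq1}p^{-1}\Phi(-z\sqrt p/2)\Big\}.
\end{equation}
The series converges locally uniformly, so $H$ is continuous and $0<H<1$.

\begin{theorem}[Fang, Li and Siegmund]\label{main}
Suppose that $X_1,\dots,X_m$ are independent $N(\mu,1)$ variables. If
$b\to\infty$ with $m\asymp b^2$, then
\begin{equation}\label{approx}
\p\Big\{\max_{0\leq i<j<k\leq m}|Z_{i,j,k}|\geq b\Big\}
\sim\frac{b^6\Phi(-b)}{4}\sum_{\substack{u,v\geq1\\u+v\leq m}}
\frac{m-u-v}{uv(u+v)}\,\nu(\delta_1)\nu(\delta_2)\nu(\delta_3),
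\end{equation}
where
\begin{equation}\label{delta}
\delta_1=b\Big[\frac{v}{u(u+v)}\Big]^{1/2},\quad
\delta_2=b\Big[\frac{u+v}{uv}\Big]^{1/2},\quad
\delta_3=b\Big[\frac{u}{v(u+v)}\Big]^{1/2}.
\end{equation}
\end{theorem}

The function $\nu$ enters through Spitzer's formula (\citealp{Sp56};
\citealp[Section XII.7]{Fe71}): the partial sums $U_p$ of an independent and
identically distributed sequence satisfy
\[
\p\{U_p\leq0\text{ for all }p\geq1\}
=\exp\Big\{-\sum_{p\geq1}p^{-1}\p(U_p>0)\Big\}.
\]
Call $W$ a {\sl two-sided walk with parameter $z$} if $\{W(p)\}_{p\geq0}$ and
$\{W(-p)\}_{p\geq0}$ are independent random walks that start at $0$ and have
$N(-z^2/2,z^2)$ steps. Applying the formula to each side gives
\begin{equation}\label{spitzer}
\p\{W(p)\leq0\text{ for all }p\in\mathbb Z\}=H(z).
\end{equation}

The proof begins by writing each side of \eqref{approx} as a sum over the set
$T$ of integer triples $t=(t_1,t_2,t_3)=(i,j,k)$ with $0\leq i<j<k\leq m$.
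Since \eqref{LR} does not depend on $\mu$, we take $\mu=0$. Let $\one_A$ be the
indicator vector of $A$ in $\mathbb R^m$. By \eqref{LR} and the relation
$\delta_2=\delta_1+\delta_3$, we have $bZ_t=\ip{X}{f_t}$, where
\begin{equation}\label{step}
f_t=\delta_1\one_{(i,j]}-\delta_3\one_{(j,k]}
=\sum_{l=1}^3J_l(t)\one_{(t_l,m]},\qquad
(J_1,J_2,J_3)=(\delta_1,-\delta_2,\delta_3).
\end{equation}
Thus $f_t$ is a step function whose jump sizes are the three arguments of $\nu$
in \eqref{approx}, and $\|f_t\|^2=u\delta_1^2+v\delta_3^2=b^2$.

Let $F=\{\pm f_t:t\in T\}$. These $2|T|$ vectors have different sign patterns,
so almost surely just one of them maximizes the inner product with $X$. The
maximum is $b\max_t|Z_t|$. Summing over the maximizer and using the symmetry
of $X$, we obtain
\begin{equation}\label{exact}
\p\{\max_{t\in T}|Z_t|\geq b\}=2\Phi(-b)\sum_{t\in T}q_t,
\end{equation}
where $q_t=\p\{\ip{X}{g-f_t}\leq0\text{ for all }g\in F\mid Z_t\geq b\}$.

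To evaluate $q_t$, let $Y$ be standard normal in $\mathbb R^m$, and let $\xi$
be independent of $Y$ with the law of $Z_t$ given $Z_t\geq b$. The component of
$X$ orthogonal to $f_t$ is independent of $Z_t$. Hence, given $Z_t\geq b$, the
vector $X$ is distributed as
\[
Y+\theta f_t,\qquad \theta=\xi/b-\ip{Y}{f_t}/b^2.
\]
Here $\ip{Y}{f_t}/b$ is standard normal and $\p(\xi>b+y)\leq e^{-by}$ for
$y>0$, so $\theta\to1$ in probability. For $g\in F$ put $h=g-f_t$. Because
$\|g\|=\|f_t\|$, we have $\ip{f_t}{h}=-\|h\|^2/2$, and therefore
\begin{equation}\label{q}
q_t=\p\Big(\bigcap_{g\in F}E_g\Big),\qquad
E_g=\big\{\ip{Y}{h}\leq\theta\|h\|^2/2\big\}.
\end{equation}

For the right side of \eqref{approx}, put
$\pi_t=H(\delta_1)H(\delta_2)H(\delta_3)$ if $i\geq1$ and $\pi_t=0$ if $i=0$.
Each pair $u,v$ arises from $m-u-v$ triples with $i\geq1$, and
$(\delta_1\delta_2\delta_3)^2=b^6/[uv(u+v)]$. By \eqref{nu}, the right side of
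\eqref{approx} equals $2\Phi(-b)\sum_t\pi_t$. The theorem is thus equivalent to
\begin{equation}\label{goal}
\sum_{t\in T}q_t\sim\sum_{t\in T}\pi_t,
\end{equation}
which we prove in the Appendix.

\medskip\noindent
{\bf Remarks.}
(i) With $\theta$ replaced by $1$, \eqref{q} is the probability that maximum
likelihood over $F$ recovers $f_t$ exactly from the observation $Y+f_t$. This
explains the form of \eqref{approx}: each of the three jumps must be located
without error, and for a jump of size $\delta$ the limiting probability of this
is $H(\delta)$.

\smallskip\noindent
(ii) Theorem 2.2 of \cite{FLS20} concerns the maximum with $i=0$ held fixed.
The functions in $F$ then have at most two jumps, and our proof applies with
the index $l=1$ omitted from the Appendix. It gives
\[
\p\{\max_{0<j<k\leq m}|Z_{0,j,k}|\geq b\}
\sim2\Phi(-b)\sum_{0<j<k\leq m}H(\delta_2)H(\delta_3).
\]
Their formula follows on replacing $j$ by $k-j$ and $b\Phi(-b)$ by the normal
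density at $b$.

\section{Discussion}

The sum over the maximizer and the limiting random walks are common to this
proof and that of \cite{FLS20}. The simplification has three sources.

First, the sign is part of the index, and we condition on the event
$Z_t\geq b$. The resulting formulas \eqref{exact} and \eqref{q} are exact, so
there is no remainder term and no separate passage from one-sided to two-sided
maxima. Second, \eqref{q} is expressed through unconditioned independent
variables. A single identity, \eqref{split}, handles simultaneous perturbations
of $i$, $j$ and $k$, in place of the conditional limit theorem and the
case-by-case expansions. Third, the deterministic bound in Claim \ref{sep}
applies to all competitors of $f_t$, whatever their sign or length. We need
neither their cutoff $u,v\geq c_0b^2$ nor their window of width $C\log b$.
Triples with a short segment or with an endpoint near $0$ or $m$ require no
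estimate beyond $0\leq q_t\leq1$.

That last point depends on the hypothesis $m\asymp b^2$, under which the
Bonferroni bound $2\Phi(-b)|T|$ already has the correct order. We make no claim
here about much longer sequences.

\section{Appendix}

We now prove \eqref{goal}. The argument uses two claims, whose proofs come at
the end. For $n\in\mathbb Z^3$ we write $|n|=\max_l|n_l|$.

\begin{proof}[Proof of Theorem \ref{main}]
By passing to subsequences we may assume that $m/b^2\to\kappa\in(0,\infty)$.
Fix a point $x$ of $\Delta=\{0<x_1<x_2<x_3<1\}$, and let $t=t(x)$ have
coordinates $t_l=\lfloor(m+1)x_l\rfloor$. Then
\begin{equation}\label{bulk}
w:=\min(i,u,v,m-k)\asymp m,\qquad
\delta_l\to\lambda_l\in(0,\infty),\quad l=1,2,3,
\end{equation}
and in particular $t\in T$ for large $b$. The limits $\lambda_l$ and all
constants below may depend on $x$ and $\kappa$. We first show that
\begin{equation}\label{pointwise}
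q_{t(x)}\to\pi(x):=H(\lambda_1)H(\lambda_2)H(\lambda_3).
\end{equation}

Measure the displacement of an element of $F$ from $f_t$ by
\[
D(f_s)=|s-t|,\qquad D(-f_s)=m.
\]
Then $D\leq m$, and at most $2(2r+1)^3$ elements of $F$ have $D=r$.

\begin{claim}\label{sep}
There is a $c>0$ such that, for all large $b$, every $g\in F$ satisfies
$\|g-f_t\|^2\geq cD(g)$.
\end{claim}

\begin{claim}\label{loc}
Let $W_1,W_2,W_3$ be independent two-sided walks with parameters
$\lambda_1,\lambda_2,\lambda_3$. For each fixed integer $N\geq1$,
\[
\p\Big(\bigcap_{D(g)\leq N}E_g\Big)\to
P_N:=\prod_{l=1}^3\p\Big\{\max_{|p|\leq N}W_l(p)\leq0\Big\}.
\]
\end{claim}

If $\theta\geq1/2$ and $E_g$ fails, then $\ip{Y}{h}>\|h\|^2/4$. For $h\neq0$
the last event has probability $\Phi(-\|h\|/4)\leq\exp(-\|h\|^2/32)$. By
\eqref{q} and Claim \ref{sep},
\begin{equation}\label{far}
0\leq\p\Big(\bigcap_{D(g)\leq N}E_g\Big)-q_t
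\leq\p(\theta<1/2)+\sum_{r>N}2(2r+1)^3e^{-cr/32}.
\end{equation}
Let $b\to\infty$, using Claim \ref{loc} and $\theta\to1$, and then let
$N\to\infty$. The series tends to $0$, and $P_N\to\pi(x)$ by \eqref{spitzer}.
This proves \eqref{pointwise}.

Since $H$ is continuous, we also have $\pi_{t(x)}\to\pi(x)$. Set $q_t=\pi_t=0$
for $t\notin T$. Each $t\in T$ is the value of $t(x)$ on a cube in $\Delta$ of
volume $(m+1)^{-3}$. As $0\leq q_t\leq1$, bounded convergence gives
\[
(m+1)^{-3}\sum_{t\in T}q_t=\int_\Delta q_{t(x)}\,dx
\to\int_\Delta\pi(x)\,dx>0.
\]
The same is true with $\pi_t$ in place of $q_t$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Claim \ref{sep}]
Put $r=\min\{D(g),\lfloor w/2\rfloor\}$ and $h=g-f_t$. Since $D(g)\leq m$, we
have $r\geq D(g)\lfloor w/2\rfloor/m$. By \eqref{bulk} it therefore suffices to
show that $\|h\|^2\geq r\delta_l^2/2$ for some $l$, and we may assume $r\geq1$.

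The jump of $g$ at $p$ is $g(p+1)-g(p)$. The windows
$I_l=\{p:|p-t_l|<r\}$ are disjoint subsets of $\{1,\dots,m-1\}$, and $f_t$
jumps once in each, in the order up, down, up. Suppose that $g$ also has an
upward jump in $I_1$, a downward jump in $I_2$ and an upward jump in $I_3$. By
\eqref{step}, this forces $g=f_s$ with $|s-t|<r$, which contradicts
$r\leq D(g)$.

Hence in some window $I_l$ the function $g$ has no jump with the sign of
$J_l(t)$. For $1\leq p\leq r$, between the coordinates $t_l-p+1$ and $t_l+p$
the increment of $f_t$ is $J_l(t)$, while that of $g$ is zero or of the
opposite sign. Consequently
\[
h(t_l+p)^2+h(t_l-p+1)^2\geq\tfrac12\,[h(t_l+p)-h(t_l-p+1)]^2\geq\delta_l^2/2.
\]
Summing over these $r$ disjoint pairs of coordinates completes the proof.
\end{proof}

\begin{proof}[Proof of Claim \ref{loc}]
Take $b$ so large that $w>2N$. The elements of $F$ with $D\leq N$ are then
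exactly the $f_{t+n}$ with $|n|\leq N$. By \eqref{step},
\begin{equation}\label{split}
\begin{split}
h_n:=f_{t+n}-f_t
={}&\sum_{l=1}^3J_l(t)\big[\one_{(t_l+n_l,m]}-\one_{(t_l,m]}\big]\\
&+\sum_{l=1}^3\big[J_l(t+n)-J_l(t)\big]\one_{(t_l+n_l,m]}.
\end{split}
\end{equation}
Denote the first sum by $a_n$. It is supported on three disjoint blocks of
lengths $|n_l|$, so $\|a_n\|^2=\sum_l\delta_l^2|n_l|$, which is bounded. In
passing from $t$ to $t+n$, each of $u$, $v$ and $u+v$ is multiplied by
$1+O(1/m)$, so \eqref{delta} gives $J_l(t+n)-J_l(t)=O(1/m)$. Thus
$\|h_n-a_n\|=O(m^{-1/2})$. Since $\theta\to1$ in probability,
\[
\ip{Y}{h_n}-\theta\|h_n\|^2/2
=\ip{Y}{a_n}-\|a_n\|^2/2+o_P(1)
=\sum_{l=1}^3V_l(n_l)+o_P(1),
\]
where, for $0\leq p\leq N$,
\begin{align*}
V_l(p)&=-J_l(t)(Y_{t_l+1}+\dots+Y_{t_l+p})-p\delta_l^2/2,\\
V_l(-p)&=J_l(t)(Y_{t_l-p+1}+\dots+Y_{t_l})-p\delta_l^2/2.
\end{align*}
These six sequences use disjoint coordinates of $Y$. Therefore $V_1,V_2,V_3$
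are independent two-sided walks, restricted to $[-N,N]$, with parameters
$\delta_l\to\lambda_l$.

It follows that the finitely many variables
$\ip{Y}{h_n}-\theta\|h_n\|^2/2$, $0<|n|\leq N$, converge jointly in
distribution to the variables $\sum_lW_l(n_l)$, none of which has an atom at
$0$. The event for $n=0$ is certain, so
\[
\p\Big(\bigcap_{D(g)\leq N}E_g\Big)\to
\p\Big\{\max_{|n|\leq N}\sum_{l=1}^3W_l(n_l)\leq0\Big\}.
\]
The maximum on the right is the sum of the three independent, nonnegative
variables $\max_{|p|\leq N}W_l(p)$. It is at most $0$ if and only if each of
them is, so the limit is $P_N$.
\end{proof}

\setlength{\bibsep}{0.5ex}
\def\bibfont{\small}

\end{document}
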